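# Functional sliced inverse regression with many indices and weak signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the functional central space jointly in the sample size, the structural dimension $d$ and the generalized signal-to-noise ratio (gSNR). In Hilbert–Schmidt loss the dependence on $d$ has three regimes. Classical functional sliced inverse regression (FSIR) misses this rate by a power of $d$, while a version with one truncation level per direction attains it. For fixed $d$, classical FSIR is optimal without eigenvalue spacing and at every positive smoothness, and the truncation can be chosen from the data at no cost in rate.

## 1. Previous results and what is new

Let $X$ be a centred random element of an infinite-dimensional separable Hilbert space. Its covariance $\Gamma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and eigenbasis $(\phi_j)$. Let
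$$Y=f(\langle\beta_1,X\rangle,\dots,\langle\beta_d,X\rangle,\zeta),$$
with $\zeta$ independent of $X$. We always assume the *linearity condition*: the conditional mean of each $\langle u,X\rangle$ given the $d$ indices is linear in them. The target is the $d$-dimensional central space $S=\operatorname{span}(\beta_k)$.

**Previous results.** FSIR is due to Ferré and Yao [9]. Lian [12] obtained rates for discrete responses, and Wang and Lian [14] treated an RKHS version. The best result I know for this problem is by Chen, Tian, Huang, Lin and Liu [6]. They prove that FSIR attains the minimax rate $n^{-(2\beta-1)/(\alpha+2\beta)}$ under the conditions of Hall and Horowitz [10]:

- $\lambda_j-\lambda_{j+1}\gtrsim j^{-\alpha-1}$;
- the coefficients of the indices are $O(j^{-\beta})$, with $\beta>\alpha/2+1$.

They keep $d$ and the gSNR fixed and use an oracle truncation level. They leave open the dependence on $d$, the dependence on the gSNR, and the choice of the level.

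For $X\in\mathbb R^p$, the role of the gSNR $\theta$ was studied in [13]. Huang, Tian and Lin [11] proved the lower bound $dp/(n\theta)$ for growing $d$ when $\theta=O(d^{-8.1})$. They also showed that, with $O(d)$ slices, the largest feasible order of $\theta$ is $(\log d)/d$. The recent rates in [7] concern nonlinear kernel SIR with fixed $d$.

**New results.**

1. Theorem 1 gives matching bounds in $(n,d,\theta)$. This answers the first two questions of [6].
2. Theorem 2(a) contains the upper bound of [6], for the same estimator. It allows a vanishing gSNR. When $\lambda_j\asymp j^{-\alpha}$, it needs no spacing and holds for all $\beta>1/2$. Theorem 2(b) answers the third question for fixed $d$.
3. Theorem 3 shows that classical FSIR is not optimal in $d$.
4. Corollary 4 extends the lower bound of [11] from $\theta\lesssim d^{-8.1}$ to $\theta\le\log(1+d)/(8d)$.

**Borrowed ideas.** Viewing SIR as a regression goes back to [5, 14]. Normalizing by $(\Gamma+t)^{-1/2}$ is standard in kernel regression, where rates without spacing are known [2, 3, 4]. For adaptation in linear models, see [1, 8]. A response with $2d$ signed labels is used in [11]. Here it is given a softmax link, which makes the Kullback–Leibler divergence exactly computable.

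## 2. Statements

Write $Z_j=\langle X,\phi_j\rangle/\sqrt{\lambda_j}$ and $\|b\|_\Gamma^2=\langle\Gamma b,b\rangle$. Let $\Pi_m$ project onto $\operatorname{span}(\phi_1,\dots,\phi_m)$. The losses are
$$\ell_{\rm op}=\|P_{\hat S}-P_S\|^2,\qquad \ell_{\rm HS}=\|P_{\hat S}-P_S\|_{\rm HS}^2 .$$
Fix $\alpha>1$, $s>0$ and $\kappa\ge36$, and put
$$q=2s+\alpha+1,\qquad r=2s/q .$$
Unless stated otherwise, constants depend only on $(\alpha,s,\kappa)$. For $L\ge d$, consider these conditions.

- **(E)** $\kappa^{-1}j^{-\alpha}\le\lambda_j\le\kappa j^{-\alpha}$ for all $j$.
- **(S)** $\|(I-\Pi_m)b\|\le(L/m)^s\|b\|$ for all $b\in S$ and $m\ge1$.
- **(M)** $EZ_j^4\le\kappa$ for all $j$.

Condition (S) itself forces $L\ge d-1$. The coefficient condition of [6] implies (S) with $s=\beta-1/2$ and some finite $L$. In that case $r=(2\beta-1)/(\alpha+2\beta)$.

### Growing dimension

Fix a partition $I_1,\dots,I_H$ of the response space into nonempty measurable slices. Let $h(Y)$ be the slice index and $\pi_h=P(Y\in I_h)$. Let $\mathcal P$ be the class of laws satisfying (E), (S), (M), $1/(2H)\le\pi_h\le2/H$, and the following two conditions.

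- **(G)** $\operatorname{Var}E[\langle b,X\rangle\mid h(Y)]\ge\theta\|b\|_\Gamma^2$ for $b\in S$.
- **(M′)** $E\langle b,X\rangle^4\le\kappa\|b\|_\Gamma^4$ for $b\in S$, and $E[\sum_{j\le m}Z_j^2\mid h(Y)]\le\kappa m$ for $m\ge L$.

Thus $\theta$ bounds from below the sliced gSNR of the standardized predictor. For bounded $H$ and $L$, (M′) follows from the other conditions, with a larger constant. It also holds with a suitable constant for Gaussian $X$ when $\log H\lesssim L$. Indeed, Jensen's inequality for $\exp(\chi_m^2/4)$ gives, for any event $A$,
$$E[\chi_m^2\mid A]\le2m+4\log(1/P(A)).\tag{1}$$

**Theorem 1.** Let $1\le d\le L$, $2d\le H\le\kappa L^\alpha$ and $0<\theta\le\log(1+d)/(8d)$. Put
$$\epsilon=\frac{L^{\alpha+1}}{n\theta},\qquad 
\Psi(d)=\sum_{k=1}^dk^{-\alpha r}\asymp
\begin{cases}1,&\alpha r>1,\\ \log(1+d),&\alpha r=1,\\ d^{1-\alpha r},&\alpha r<1.\end{cases}$$

(a) For every $n$,
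$$\inf_{\hat S}\sup_{\mathcal P}E\,\ell_{\rm op}\asymp(\epsilon\wedge1)^r .$$

(b) Suppose $\epsilon\le1$. There is an estimator such that
$$\sup_{\mathcal P}P\big(\ell_{\rm HS}>x\,\Psi(d)\epsilon^r\big)\le C(x^{-1}+\epsilon)\qquad\text{for all }x>0 .$$
Conversely, every estimator satisfies $\sup_{\mathcal P}P\big(\ell_{\rm HS}\ge c\,\Psi(d)\epsilon^r\big)\ge1/4$.

Both lower bounds hold already for Gaussian $X$ with any known $\Gamma$ satisfying (E).

In particular, uniform consistency in operator norm is possible exactly when $n\theta/L^{\alpha+1}\to\infty$.

For Gaussian $X$, the standardized index vector $W$ satisfies $\|E[W\mid Y\in I_h]\|^2\le2\log(1/\pi_h)$, so $\theta\le2(\log H)/d$. When $H$ is polynomial in $d$, the theorem therefore covers the whole feasible Gaussian range of $\theta$, up to a constant factor.

### The classical estimator

Now let $Y$ be real with a continuous law, and let $H$ divide $n$. Cut the sample into $H$ equal slices by the order statistics of $Y$. Let $T(y)=\sqrt H\,(1\{y\in I_h\})_{h\le H}$ and $T_i=T(Y_i)$, and define
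$$\hat\Gamma=\frac1n\sum_iX_i\otimes X_i,\qquad \hat M=\frac1n\sum_iX_iT_i^\top,\qquad \hat B_m=\hat\Gamma_m^\dagger\hat M .\tag{2}$$
Here $\hat\Gamma_m^\dagger$ is the pseudo-inverse of $\hat\Gamma$ truncated to its top $m$ eigenvectors. Let $v_1,\dots,v_d$ be the top right singular vectors of $\hat M$. Since $\hat M\hat M^*$ is the usual SIR operator, the estimator analysed in [6] is
$$\hat S_m=\operatorname{span}(\hat B_mv_k:k\le d).$$

Let $\nu_1\ge\dots\ge\nu_d=\nu$ be the top eigenvalues of $\Gamma_e=\operatorname{Cov}E[X\mid Y]$. The number $\nu$ is the gSNR of [6]. We use two further conditions.

- **(W)** For a fixed $\gamma\in(0,1/2]$, every partition into $H$ intervals with $|H\pi_h-1|\le\gamma$ satisfies $H^{-1}\sum_h\operatorname{Var}(g\mid Y\in I_h)\le\frac13\operatorname{Var}g$ for all $g=E[\langle u,X\rangle\mid Y]$.
- **(E′)** $\operatorname{tr}\Gamma\le\kappa$, $\lambda_j-\lambda_{2j}\ge\kappa^{-1}j^{-\alpha}$ for all $j$, and $2s>\alpha-1$.

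The weak sliced stable condition of [6] implies (W). The spacing and smoothness conditions of [6] imply (E′) for a suitable $\kappa$. Continuity of $Y$ makes the sample slices balanced, which the proof in [6] also requires.

**Theorem 2.** Fix $d,L,H$, and let the law depend on $n$. Assume (S), (M), (W) and $n\nu\to\infty$.

(a) Under either (E) or (E′), $\hat S_m$ with $m\asymp(n\nu)^{1/q}$ has $\ell_{\rm op}\le\ell_{\rm HS}=O_P((n\nu)^{-r})$.

(b) Assume (E) and $E\langle u,X\rangle^4\le\kappa\|u\|_\Gamma^4$ for all $u$. Given a held-out sample $(X_i',Y_i')_{i\le n}$, let $\hat m_k$ minimize
$$\sum_i\big(v_k^\top T(Y_i')-\langle\hat B_mv_k,X_i'\rangle\big)^2+m$$
over powers of two $m\le n$. Then $\operatorname{span}(\hat B_{\hat m_k}v_k:k\le d)$ attains the same rate. This rule uses none of $\alpha,s,L,\nu,\kappa$.

Section 5 shows that $(n\nu)^{-r}$ is optimal when $H\ge36d$ and $\nu$ is below a constant.

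**Theorem 3.** Fix $d,L,\theta$ as in Theorem 1, $H=36d$, and $\Gamma$ satisfying (E). For every deterministic sequence $m=o(\sqrt n)$ there are laws $P_n$ under which $\hat S_m$ satisfies
$$P_n\big(\ell_{\rm HS}\ge c\,d^{1-r}\epsilon^r\big)\to1 .$$
These laws satisfy the hypotheses of Theorem 2 and lie in $\mathcal P$ for a fixed partition. The constant $c$ depends only on $(\alpha,s,\kappa)$.

The ratio $d^{1-r}/\Psi(d)$ grows at least as a positive power of $d$.

## 3. Preliminaries

**Subspaces.** If $\dim\hat S\le d$, then
$$\ell_{\rm op}=\|(I-P_{\hat S})P_S\|^2,\qquad \ell_{\rm HS}\le2\|(I-P_{\hat S})P_S\|_{\rm HS}^2 .$$
Suppose $b_1,\dots,b_d\in S$ satisfy $\|\sum a_kb_k\|\ge c_1\|a\|$ for all $a\in\mathbb R^d$. Then $\hat S=\operatorname{span}(\hat b_1,\dots,\hat b_d)$ has
$$\ell_{\rm HS}\le2c_1^{-2}\sum_k\min\big(\|\hat b_k-b_k\|^2,\|b_k\|^2\big).\tag{3}$$
Both (E) and (E′) give $\lambda_j\ge j^{-\alpha}/\kappa$. Applying (S) with $m=\lceil2^{1/s}L\rceil$ therefore yields
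$$\|b\|_\Gamma^2\gtrsim L^{-\alpha}\|b\|^2\qquad(b\in S).\tag{4}$$

**Regression form.** For a given partition let $M=E[XT^\top]$, where $T=T(Y)$. If $u\perp\Gamma S$, then $\langle u,X\rangle$ is uncorrelated with the indices. The linearity condition then gives $E[\langle u,X\rangle\mid Y]=0$. Hence $M=\Gamma B$ for a linear map $B:\mathbb R^H\to S$.

The variable $\langle Bv,X\rangle$ is the best linear predictor of $v^\top T$. So when $\pi_h\le2/H$,
$$\|Bv\|_\Gamma^2\le E(v^\top T)^2\le2\|v\|^2.\tag{5}$$
Let $\Gamma_H=\operatorname{Cov}E[X\mid h(Y)]$. If $1/2\le H\pi_h\le2$, comparing slice by slice gives
$$\tfrac12\Gamma_H\preceq MM^*\preceq2\Gamma_H.\tag{6}$$

Let $\hat\Pi_m$ project onto the top $m$ eigenvectors of $\hat\Gamma$. Put $Q=I-\hat\Pi_m$, $\Delta=\hat\Gamma-\Gamma$ and $G=\hat M-\hat\Gamma B$. Then
$$\hat B_m-B=-QB+\hat\Gamma_m^\dagger G.\tag{7}$$
At level $m$ write
$$t=\lambda_m,\qquad R=\Gamma+tI,\qquad \tilde\Delta=R^{-1/2}\Delta R^{-1/2},\qquad \eta_m=\|\tilde\Delta\|_{\rm HS}.$$

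**Lemma A.** Suppose $\eta_m\le1/4$.

(i) We have $\frac34\Gamma-\frac t4I\preceq\hat\Gamma\preceq\frac54\Gamma+\frac t4I$ and $t/2\le\hat\lambda_m\le3t/2$.

(ii) We have $\hat\Gamma_m^\dagger\preceq4R^{-1}$, $\|\hat\Gamma_m^\dagger R^{1/2}\|^2\le8/t$ and $\|R^{1/2}Q\|^2\le4t$.

(iii) Assume (E) and (S). Let $c_0=(3\kappa^2)^{-1/\alpha}$, $m'=\lfloor c_0m\rfloor$ and $C_1=(2/c_0)^s$. Then
$$\|Q\Pi_{m'}\|\le3\eta_m,\qquad\|QP_S\|\le3\eta_m+C_1(L/m)^s .$$

*Proof.* Part (i) follows from $-R/4\preceq\Delta\preceq R/4$ and the min–max principle.

For (ii), note that $R\preceq\frac43(\hat\Gamma+tI)$. Since $\hat\lambda_m\ge t/2$, we have $\hat\Gamma_m^\dagger\preceq3(\hat\Gamma+tI)^{-1}\preceq4R^{-1}$ and $(\hat\Gamma_m^\dagger)^2\preceq(2/t)\hat\Gamma_m^\dagger$. Also $QRQ\preceq\frac43\cdot\frac52tI$.

For (iii), let $j\le m'$, so that $\lambda_j\ge3t$. We have $(\hat\Gamma-\lambda_jI)Q\phi_j=Q\Delta\phi_j$, and $\hat\Gamma\preceq\frac12\lambda_jI$ on the range of $Q$. Hence
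$$\|Q\phi_j\|\le\frac2{\lambda_j}\cdot2\sqrt t\cdot\sqrt{\lambda_j+t}\,\|\tilde\Delta\phi_j\|\le3\|\tilde\Delta\phi_j\|.$$
Summing squares gives the first bound. If $m'\ge1$, the second follows from (S) and $m'\ge c_0m/2$. If $m'=0$, it is trivial. ∎

**Lemma B.** Under (E) and (M), $E\|R^{-1/2}X\|^4\lesssim m^2$ and $E\eta_m^2\lesssim m^2/n$. For a law in $\mathcal P$, $m\ge L$ and fixed $v$,
$$E\|R^{-1/2}Gv\|^2\lesssim m\|v\|^2/n .$$

*Proof.* We have $\|R^{-1/2}X\|^2=\sum_jw_jZ_j^2$ with $w_j\le\min(1,\kappa^2(m/j)^\alpha)$, so $\sum_jw_j\lesssim m$. Minkowski's inequality gives the first bound. The second follows from $E\eta_m^2\le E\|R^{-1/2}X\|^4/n$.

The vector $Gv$ is an average of independent copies of the centred vector $X(v^\top T-\langle Bv,X\rangle)$. Moreover,
$$\sum_jw_jZ_j^2\lesssim\sum_{i\ge0}2^{-i\alpha}\sum_{j\le2^im}Z_j^2 .$$
So (M′) gives $E[\|R^{-1/2}X\|^2\mid h(Y)]\lesssim m$, and by (5),
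$$E\big[\|R^{-1/2}X\|^2(v^\top T)^2\big]\lesssim m\|v\|^2 .$$
Cauchy–Schwarz, (M′) and (5) give the same bound with $\langle Bv,X\rangle$ in place of $v^\top T$. ∎

## 4. Upper bounds in Theorem 1

Since $\ell_{\rm op}\le1$, we may assume $\epsilon\le1$, which implies $n\ge8$. Split the data into three independent samples of size $\lfloor n/3\rfloor$. On each, use (2) with the given slices.

Let $m_0=\lceil KL\rceil$. By (4), we can choose the constant $K\ge1$ so that
$$\lambda_{m_0}\|b\|^2\le\tfrac17\|b\|_\Gamma^2\quad(b\in S),\qquad C_1(L/m_0)^s\le\tfrac14 .$$
For $1\le k\le d$ let $m_k=\lceil L(k^\alpha/\epsilon)^{1/q}\rceil$. Then
$$(L/m_k)^{2s}+\frac{m_k^{\alpha+1}k^{-\alpha}}{n\theta}\lesssim(\epsilon k^{-\alpha})^r.\tag{8}$$

**Step 1: reduction to $d$ responses.** On sample 1, let $V\subset\mathbb R^H$ be the span of the top $d$ right singular vectors of
$$\hat A=(\hat\Gamma_{m_0}^\dagger)^{1/2}\hat M=\hat\Gamma^{1/2}\hat\Pi_{m_0}B+(\hat\Gamma_{m_0}^\dagger)^{1/2}G .$$
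By Lemma B, $E\|R^{-1/2}G\|_{\rm HS}^2\lesssim m_0H/n\lesssim\epsilon\theta$ and $E\eta_{m_0}^2\lesssim\epsilon$. Apply Markov's inequality and Lemma A(ii). With probability at least $1-C\epsilon$, we have $\eta_{m_0}\le1/4$, and the last term of $\hat A$ has norm at most $\sqrt\theta/8$.

On this event, Lemma A(i) gives, for $b\in S$,
$$\tfrac12\|b\|_\Gamma^2\le\tfrac34\|b\|_\Gamma^2-\tfrac74t\|b\|^2\le\|\hat\Gamma^{1/2}\hat\Pi_{m_0}b\|^2\le2\|b\|_\Gamma^2 .$$
By (G) and (6), the $d$th singular value of $\Gamma^{1/2}B$ is at least $\sqrt{\theta/2}$. So that of $\hat A$ is at least $3\sqrt\theta/8$. For a unit vector $v\in V$, it follows that $\sqrt2\|Bv\|_\Gamma\ge\sqrt\theta/4$. Thus
$$\|Bv\|_\Gamma^2\ge\tfrac{\theta}{32}\|v\|^2\qquad(v\in V).\tag{9}$$
Condition on sample 1 and assume (9). Then $B:V\to S$ is a bijection.

Let $\sigma_1\le\dots\le\sigma_d$ be its singular values, in increasing order. The span of the first $k$ right singular vectors contains a unit vector $v$ with $Bv\perp\phi_1,\dots,\phi_{k-1}$. For this vector, $\theta/32\le\|Bv\|_\Gamma^2\le\lambda_k\sigma_k^2$. Hence
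$$\sigma_k^{-2}\le32\lambda_k/\theta.\tag{10}$$
So there are $w_1,\dots,w_d\in V$ such that $(Bw_k)$ is an orthonormal basis of $S$ and
$$\sum_k\|w_k\|^2\le32\operatorname{tr}\Gamma/\theta\lesssim1/\theta .$$
This bound does not grow with $d$.

**Step 2: operator norm.** On sample 2, let
$$\rho_m=\sup_{v\in V\setminus\{0\}}\frac{\|(\hat B_m-B)v\|}{\|Bv\|}.$$
If $\eta_m\le1/4$, then (7) and Lemma A give
$$\rho_m\le3\eta_m+C_1(L/m)^s+\xi_m,\qquad \xi_m^2=\frac8{\lambda_m}\sum_k\|R^{-1/2}Gw_k\|^2.\tag{11}$$
For $m\ge L$, Lemma B gives $E\xi_m^2+E\eta_m^2\lesssim m^{\alpha+1}/(n\theta)$.

Take $\hat S=\hat B_{m_1}V$, so that $\ell_{\rm op}\le\rho_{m_1}^2\wedge1$. Combine (8), (11), the bound $P(\eta_m>1/4)\le16E\eta_m^2$ and the failure probability of Step 1. This gives $E\ell_{\rm op}\lesssim\epsilon^r+\epsilon\lesssim\epsilon^r$, the upper bound in (a).

**Step 3: Hilbert–Schmidt norm.** Let $\tilde B$ be $\hat B_{m_0}$ computed on sample 2. By (11) and Markov's inequality, $\rho_{m_0}\le1/2$ with probability at least $1-C\epsilon$. Condition on sample 2 as well, and assume this event.

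Let $\tilde v_k$ be the right singular vectors of $\tilde B|_V$, with increasing singular values $\tilde\sigma_k$. Then $\tilde\sigma_k\ge\sigma_k/2$. Using sample 3, define
$$\hat S=\operatorname{span}(\hat B_{m_k}\tilde v_k:k\le d).$$
Put $u_k=\tilde v_k/\tilde\sigma_k$, $b_k=Bu_k$ and $\hat b_k=\hat B_{m_k}u_k$. The vectors $\tilde Bu_k$ are orthonormal, so
$$\tfrac23\|a\|\le\Big\|\sum_k a_kb_k\Big\|\le2\|a\| .$$
By (10), $\|u_k\|^2\lesssim k^{-\alpha}/\theta$. Now (7) and Lemmas A and B give
$$E\big[\|\hat b_k-b_k\|^2\wedge4\big]\lesssim(L/m_k)^{2s}+\frac{m_k^{\alpha+1}k^{-\alpha}}{n\theta}+\frac{m_k^2}n .$$
Since $m_k\ge dk^{\alpha/q}$, the ratio of the third term to the second is
$$\theta k\,(k/m_k)^{\alpha-1}\le\log(1+d)\,d^{-\alpha(\alpha-1)/q}\lesssim1 .$$
By (3) and (8), the conditional mean of $\ell_{\rm HS}$ is at most $C\Psi(d)\epsilon^r$. Markov's inequality proves the upper bound in (b). ∎

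## 5. Lower bounds

### A link with exact divergence

Let $Z$ have independent standard normal coordinates. Let $U$ have $d$ orthonormal columns and finitely many nonzero rows, and put $W=U^\top Z$. Given $Z$, draw a label $\Lambda\in\{\pm e_1,\dots,\pm e_d\}$ with
$$P(\Lambda=l\mid Z)=\exp\big(a\langle l,W\rangle-\psi(W)\big),\qquad\psi(w)=\log\sum_{i}2\cosh(aw_i).$$
Call the joint law $P_U$.

**Lemma C.** For $0<\theta\le\log(1+d)/(8d)$ there is $a>0$ such that $\Lambda$ is uniform,
$$\operatorname{Cov}E[Z\mid\Lambda]=\theta UU^\top,\qquad\text{and}\qquad \mathrm{KL}(P_U\|P_{U'})\le\theta\|U-U'\|_{\rm HS}^2 .$$

*Proof.* The law of $(W,\Lambda)$ is invariant under signed permutations. Hence $\Lambda$ is uniform, and $E[W\mid\Lambda]=\mu\Lambda$ with $\mu=E\langle W,\Lambda\rangle$. It follows that $E[Z\mid\Lambda]=\mu U\Lambda$, whose covariance is $(\mu^2/d)UU^\top$.

Let $g(w)=E[\Lambda\mid W=w]$, so that $g_i(w)=\sinh(aw_i)/\sum_j\cosh(aw_j)$. Gaussian integration by parts gives
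$$\mu=E\operatorname{div}g(W)=a\big(1-E\|g(W)\|^2\big).$$
Since $\cosh\ge1$,
$$E\|g(W)\|^2\le d^{-1}E\sinh^2(aW_1)=\frac{e^{2a^2}-1}{2d}.$$
Thus $\mu\ge a/2$ whenever $a^2\le\frac12\log(1+d)$. By continuity, some $a$ in this range has $\mu^2/d=\theta$.

Both $W$ and $W'=U'^\top Z$ are standard normal, so $E\psi(W)=E\psi(W')$. Therefore
$$\mathrm{KL}(P_U\|P_{U'})=aE\langle\Lambda,W-W'\rangle=\frac{a\mu}d\operatorname{tr}(I-U'^\top U)=\frac{a\mu}{2d}\|U-U'\|_{\rm HS}^2 .$$
Finally, $a\mu/(2d)\le\mu^2/d=\theta$. ∎

### The family of laws

Let $X=\sum_j\sqrt{\lambda_j}Z_j\phi_j$. For a finitely supported matrix $D=(D_{jk})_{j>d,\,k\le d}$, put
$$S_D=\operatorname{span}\Big(\phi_k+\sum_{j>d}D_{jk}\phi_j:k\le d\Big).$$
Let $F$ be $I_d$ stacked on top of $(D_{jk}\sqrt{\lambda_j/\lambda_k})$. Apply Lemma C with $U=F(F^\top F)^{-1/2}$. The central space is then $S_D$.

Since $F^\top F\succeq I$, the matrix $U$ is the Hilbert–Schmidt projection of $F$ onto the convex set $\{\|\cdot\|\le1\}$. Such projections are 1-Lipschitz. Writing $P_D$ for the resulting law,
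$$\mathrm{KL}(P_D\|P_{D'})\le\theta\sum_{j,k}\frac{\lambda_j}{\lambda_k}(D_{jk}-D'_{jk})^2.\tag{12}$$
We also have $D-D'=(-D',\,I)(P_{S_D}-P_{S_{D'}})\binom ID$. So if $\|D\|,\|D'\|\le1$, then in either norm
$$\|D-D'\|\le2\|P_{S_D}-P_{S_{D'}}\|.\tag{13}$$

To define $Y$, distribute the slices among the labels, giving each label $\lfloor H/2d\rfloor$ or $\lceil H/2d\rceil$ of them. Place $Y$ at a fixed point of a slice chosen uniformly among those of $\Lambda$. Then $1/2\le H\pi_h\le2$, and (12) is unchanged. Condition (G) holds by Lemma C. Conditions (M) and (M′) hold by Gaussianity and (1), applied to the events $\{\Lambda=l\}$. Hence $P_D\in\mathcal P$ whenever $S_D$ satisfies (S).

### Assouad's argument

Let $N_k$ be the least power of two that is at least $L\max(1,(k^\alpha/\epsilon)^{1/q})$. For independent uniform signs $\omega_{jk}$, set
$$D_{jk}=c_2(L/N_k)^sN_k^{-1/2}\omega_{jk}\qquad(N_k<j\le2N_k),$$
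and $D_{jk}=0$ otherwise. Here $c_2=\min(2^{-s}/8,\,1/(15\kappa))$.

Columns with the same value $N_k=N$ form a block with $N$ rows and at most $d\le N$ columns. Different blocks use disjoint rows and disjoint columns.

Use $1/4$-nets of size at most $9^N$ on the two unit spheres, together with Hoeffding's inequality. The sign matrix of a block then has norm above $8\sqrt N$ with probability at most $81^Ne^{-8N}\le e^{-3N}$. Let $\Omega$ be the event that this happens for no block. Then $P(\Omega)\ge0.9$.

On $\Omega$ we have $\|D\|\le1$. For $m>L$, the rows $j>m$ meet only blocks with $2N>m$. These rows therefore have norm at most $8c_2(2L/m)^s\le(L/m)^s$. So (S) holds on $\Omega$.

By (12), flipping one sign in column $k$ gives an $n$-sample divergence of at most
$$4c_2^2\kappa^2\,n\theta L^{2s}k^\alpha N_k^{-q}\le4c_2^2\kappa^2\le1/50 .$$
By Pinsker's inequality, any estimator $\hat\omega$ gets each sign wrong with probability at least $0.45$. The fraction of wrong signs, weighted by $D_{jk}^2$, thus has mean at least $0.45$. It is therefore at least $0.1$ with probability at least $0.35$.

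Given $\hat S$, choose $\hat\omega\in\Omega$ whose subspace is closest to $\hat S$. If $\omega\in\Omega$, then (13) and the triangle inequality give $\|D_{\hat\omega}-D_\omega\|_{\rm HS}^2\le16\ell_{\rm HS}$. So with probability at least $1/4$, we have both $\omega\in\Omega$ and
$$\ell_{\rm HS}\ge\tfrac1{40}\|D\|_{\rm HS}^2\asymp\sum_k(1\wedge\epsilon k^{-\alpha})^r .$$
Some fixed $\omega\in\Omega$ then gives the lower bound in Theorem 1(b).

For (a), keep only the first column of $D$. The two norms of $D-D'$ then coincide, and the same argument gives $\ell_{\rm op}\gtrsim(1\wedge\epsilon)^r$ with probability at least $1/4$. This completes the proof of Theorem 1. ∎

### Continuous responses

Alternatively, number the labels $1,\dots,2d$, and let $Y$ be the label number plus an independent uniform variable on $[0,1/2]$. The divergences do not change.

Let $g=E[\langle u,X\rangle\mid Y]$, with value $g_l$ on label $l$. Take a partition into $H$ intervals with $|H\pi_h-1|\le1/2$. Only intervals that meet two or more labels carry any variance of $g$, and each label meets at most two such intervals. Hence
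$$\frac1H\sum_h\operatorname{Var}(g\mid Y\in I_h)\le2\sum_l\frac3Hg_l^2=\frac{12d}H\operatorname{Var}g .\tag{14}$$
Thus (W) holds for $H\ge36d$. For fixed $d$ and $L$, Lemma C and (4) give $\nu_k\asymp\theta$. So the rate in Theorem 2 is optimal. When $H=36d$, these laws lie in $\mathcal P$ whenever (S) holds, for the partition that cuts each label's interval into 18 equal pieces.

**Corollary 4.** Let $X\sim N(0,I_p)$, $p\ge2d$ and $0<\theta\le\log(1+d)/(8d)$. Consider the $d$-index models with $\operatorname{Cov}E[X\mid Y]=\theta P_S$ whose average within-slice variance obeys the bound $(12d/H)\operatorname{Var}g$ of (14) for all $H$. Over these models,
$$\inf_{\hat S}\sup E\ell_{\rm HS}\ge c\min\{d,\ dp/(n\theta)\},$$
with an absolute constant $c>0$.

*Proof.* Repeat the argument with a single $(p-d)\times d$ block, whose entries are $\pm\frac1{15}\max(p,n\theta)^{-1/2}$. ∎

## 6. Proof of Theorem 2

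In this section constants may also depend on $d,L,H,\gamma$. The slices are now random, and $M$ and $B$ are defined by integrating over a fresh observation. Identity (7) and Lemma A are deterministic, so they still apply.

With probability tending to one, $|H\pi_h-1|\le\gamma$ for all $h$. Then (W) gives $\frac12\Gamma_e\preceq\Gamma_H\preceq\Gamma_e$. So (6) gives $\frac14\Gamma_e\preceq MM^*\preceq2\Gamma_e$. Also $\|B\|\lesssim1$ by (4) and (5).

**Noise bounds.** Let $(\xi_i,Y_i)$ be i.i.d., with $\xi_i$ Hilbert-valued. Symmetrize, sort by $Y_i$, and apply Doob's inequality. This gives
$$E\sup_y\Big\|\frac1n\sum_i\xi_i1\{Y_i\le y\}-E[\xi1\{Y\le y\}]\Big\|^2\le\frac{16}nE\|\xi\|^2 .$$
For a deterministic bounded operator $A$, we also have $E\|A\Delta\|_{\rm HS}^2\le E[\|AX\|^2\|X\|^2]/n$. Since $G=\hat M-M-\Delta B$,
$$\|A(\hat M-M)\|+\|A\Delta\|_{\rm HS}+\|AG\|=O_P\big(n^{-1/2}(E\|AX\|^4)^{1/4}\big).\tag{15}$$

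**Reduction to single directions.** By (15), $\|\hat M-M\|=o_P(\sqrt\nu)$. By (4), $\|Mv\|\asymp\|Bv\|$. Hence, with probability tending to one, the vectors $b_k=Bv_k$ satisfy $\|\sum a_kb_k\|^2\asymp\sum\nu_ka_k^2$. By (3), for any estimates $\hat b_k$,
$$\ell_{\rm HS}\lesssim\sum_k\|\hat b_k-b_k\|^2/\nu_k.\tag{16}$$
By (7) and (16), part (a) follows once we show, for deterministic $m\lesssim n^{1/q}$, that
$$\|QP_S\|^2=O_P\Big(m^{-2s}+\frac{m^{\alpha+1}}n\Big),\qquad\|\hat\Gamma_m^\dagger G\|^2=O_P\Big(\frac{m^{\alpha+1}}n\Big).\tag{17}$$

**Proof of (17) under (E).** Since $q>2$, Lemma B gives $\eta_m=O_P(m/\sqrt n)=o_P(1)$. Now apply Lemma A, and (15) with $A=R^{-1/2}$.

**Proof of (17) under (E′).** Here $q>2\alpha$, so $\|\Delta\|_{\rm HS}=o_P(m^{-\alpha})$. Hence $\eta_m\le\|\Delta\|_{\rm HS}/t=o_P(1)$. The inequalities below hold with probability tending to one.

For $j\le m/2$,
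$$\lambda_j-\hat\lambda_{m+1}\ge\lambda_j-\lambda_{2j}-\|\Delta\|\gtrsim j^{-\alpha}.$$
As in Lemma A, this gives $\|Q\phi_j\|\lesssim j^\alpha\|\Delta\phi_j\|$.

Let $b\in S$ be a unit vector. Summing (S) over dyadic blocks and using $2s>\alpha-1$ gives $\sum_jj^{\alpha-1}\langle b,\phi_j\rangle^2\lesssim1$. By Cauchy–Schwarz,
$$\|Qb\|\lesssim m^{(\alpha+1)/2}\|\Delta\|_{\rm HS}+m^{-s}.$$
This is the first bound in (17).

For the second, let $\Pi=\Pi_{2m}$ and $\Pi'=I-\Pi$. By (M), $E\|R^{-1/2}\Pi X\|^4\lesssim m^2$. So (15) and Lemma A(ii) give $\|\hat\Gamma_m^\dagger\Pi G\|^2=O_P(m^{\alpha+1}/n)$.

For $i\le m$, the eigenvector equation yields
$$(\hat\lambda_iI-\Pi'\hat\Gamma\Pi')\Pi'\hat\phi_i=\Pi'\Delta\Pi\hat\phi_i .$$
Moreover, $\hat\lambda_i-\|\Pi'\hat\Gamma\Pi'\|\ge\lambda_m-\lambda_{2m}-2\|\Delta\|\gtrsim m^{-\alpha}$. Divide by $\hat\lambda_i$ and sum squares over $i$ to get
$$\|\Pi'\hat\Gamma_m^\dagger\|\lesssim m^\alpha\|\Delta\Pi R^{-1/2}\|_{\rm HS}\,\|R^{1/2}\hat\Gamma_m^\dagger\|=O_P\big(m^\alpha\sqrt{m/n}\;m^{\alpha/2}\big)=o_P\big(m^{(\alpha+1)/2}\big).$$
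Since $\|G\|=O_P(n^{-1/2})$, this bounds $\hat\Gamma_m^\dagger\Pi'G$ and proves (a).

Centring at the sample mean changes $\Delta$ by $-\bar X\otimes\bar X$ and $\hat M$ by $-\bar X\bar T^\top$. This preserves (15) and the bounds on $\eta_m$ in probability. So (a) also holds for the centred estimator.

**Proof of (b).** Fix $k$, and let $m_*\asymp(n\nu_k)^{1/q}$ be a power of two. Put $z_m=\hat B_mv_k-b_k$ and $\mathcal E_m=\|z_m\|_\Gamma^2$. Up to a term that does not depend on $m$, the criterion divided by $n$ equals $\hat{\mathcal E}_m+m/n$, where
$$\hat{\mathcal E}_m=\frac1n\sum_i\big(\langle z_m,X_i'\rangle^2-2e_i\langle z_m,X_i'\rangle\big),\qquad e_i=v_k^\top T(Y_i')-\langle b_k,X_i'\rangle .$$
Given the training data, $E[e_iX_i']=0$ and $Ee_i^4\lesssim1$. So $\hat{\mathcal E}_m$ has conditional mean $\mathcal E_m$ and conditional variance at most $C(\mathcal E_m^2+\mathcal E_m)/n$. By Chebyshev's inequality,
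$$P\Big(|\hat{\mathcal E}_m-\mathcal E_m|>\frac{\mathcal E_m}2+\frac{m+m_*}{2n}\Big)\lesssim\frac1n+\frac1{m+m_*}.$$
The sum over powers of two $m\le n$ is $O\big((\log n)/n+(\log m_*)/m_*\big)=o(1)$. Off these events, comparing the criterion at $\hat m_k$ and at $m_*$ gives
$$\mathcal E_{\hat m_k}+\hat m_k/n\le3\mathcal E_{m_*}+5m_*/n.\tag{18}$$

At level $m_*$, (7), (15) and Lemma A give
$$\mathcal E_{m_*}\le8t\|Qb_k\|^2+32\|R^{-1/2}G\|^2=O_P\big(\nu_km_*^{-\alpha-2s}+m_*/n\big)=O_P(m_*/n).$$
By (18), $\hat m_k=O_P(m_*)$ and $\mathcal E_{\hat m_k}=O_P(m_*/n)$.

Given $\delta>0$, we can therefore choose $C_\delta\ge1$ so that $\bar m=\lceil C_\delta m_*\rceil$ satisfies $\hat m_k\le\bar m$ and $\eta_{\bar m}\le1/4$ with probability at least $1-\delta$, for large $n$. On that event, $z=z_{\hat m_k}-z_{m_*}$ lies in the range of $\hat\Pi_{\bar m}$. Lemma A(i) gives
$$\tfrac12\lambda_{\bar m}\|z\|^2\le\langle\hat\Gamma z,z\rangle\le\tfrac54\|z\|_\Gamma^2+\tfrac14\lambda_{\bar m}\|z\|^2,$$
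so $\|z\|^2\le5\|z\|_\Gamma^2/\lambda_{\bar m}$. Together with (17) at level $m_*$, this yields
$$\|z_{\hat m_k}\|^2=O_P(m_*^{\alpha+1}/n)=O_P\big(\nu_k(n\nu_k)^{-r}\big).$$
Now apply (16). ∎

## 7. Proof of Theorem 3

We use the continuous-response laws of Section 5. Terms written $O_P$ or $o_P$ may depend on $d,L,\theta$, but the other constants do not. The inequalities below hold with probability tending to one.

Let $\bar m=\lceil L(d/\epsilon)^{1/q}\rceil$. Then
$$d(L/\bar m)^{2s}\asymp\frac{\bar m^{\alpha+1}}{n\theta}\asymp d^{1-r}\epsilon^r .$$
For each $n$, choose the law according to which of the two cases below applies.

**Case $m\le\bar m$: the bias is too large.** Take $Q$ and $t$ at level $\bar m$. Choose $N\asymp\bar m$ with $\lambda_N\le t/8$, and let $\delta=(L/2N)^s$. The space
$$S=\operatorname{span}(\phi_k+\delta\phi_{N+k}:k\le d)$$
satisfies (S).

For $j>N$,
$$\tfrac t2\|\hat\Pi_{\bar m}\phi_j\|^2\le\langle\hat\Gamma\phi_j,\phi_j\rangle\le t/8+2t\eta_{\bar m},$$
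so $\|Q\phi_j\|\ge1/2$. For $k\le d$, Lemma A(iii) gives $\|Q\phi_k\|=O_P(\bar m/\sqrt n)$, which is $o_P(\delta)$ because $\alpha>1$. Since $Q$ annihilates $\hat S_m$,
$$\ell_{\rm HS}\ge\|QP_S\|_{\rm HS}^2\gtrsim d\delta^2\asymp d^{1-r}\epsilon^r .$$

**Case $m>\bar m$: the variance is too large.** Take $S=\operatorname{span}(\phi_1,\dots,\phi_d)$. By Section 6, there is $v\in\operatorname{span}(v_k)$ with $Bv=\phi_1$ and $\|v\|=O_P(1)$. From $\lambda_1=\langle Mv,\phi_1\rangle\le\|v\|\sqrt{2\theta\lambda_1}$ we get
$$\|v\|^2\ge\lambda_1/(2\theta)\ge4\lambda_1 .$$
Since $n^{-1}\sum_i(v^\top T_i)^2=\|v\|^2$, the residuals $e_i=v^\top T_i-\langle\phi_1,X_i\rangle$ satisfy $n^{-1}\sum_ie_i^2\gtrsim1/\theta$.

Let $g=Gv=n^{-1}\sum_iX_ie_i$. With $m'$ as in Lemma A, let $J$ project onto the $\phi_j$ with $m'/2<j\le m'$. For these $j$ we have $\lambda_j\asymp t$, and $j>d$ for large $n$.

The vector $(e_i)$ lies in a subspace of $\mathbb R^n$ of dimension at most $H+1$, determined by $(Y_i,\Pi_dX_i)_{i\le n}$. This subspace is independent of the Gaussian scores in the range of $J$. The law of large numbers for a Wishart matrix of bounded size therefore gives
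$$\|JR^{-1/2}g\|^2\gtrsim\frac m{n^2}\sum_ie_i^2\gtrsim\frac m{n\theta}.$$

Put $y=\hat\Gamma_m^\dagger g$, so that $g=\Gamma y+\Delta y+Qg$. By Lemma A,
$$\|JR^{-1/2}\Delta y\|\le4\eta_m\|R^{-1/2}g\|,\qquad \|JR^{-1/2}Qg\|\le6\eta_m\|R^{-1/2}g\| .$$
Both are $o_P(\sqrt{m/n})$, by (15) and $m=o(\sqrt n)$. Since $\|JR^{-1/2}\Gamma y\|\lesssim\sqrt t\,\|Jy\|$, we obtain
$$\|Jy\|^2\gtrsim x_n:=m^{\alpha+1}/(n\theta).$$

The vector $\hat b=\hat B_mv=\hat\Pi_m\phi_1+y$ lies in $\hat S_m$. We have $\|J\hat\Pi_m\phi_1\|=\|JQ\phi_1\|\le3\eta_m=o_P(\sqrt{x_n})$ and $\|\hat b\|^2\le2+O_P(x_n)$. Since $J$ annihilates $S$,
$$\ell_{\rm HS}\ge\frac{\|J\hat b\|^2}{\|\hat b\|^2}\gtrsim\frac1{2/x_n+O_P(1)} .$$
Finally, $x_n\ge d^{1-r}\epsilon^r$ and $d^{1-r}\epsilon^r\to0$, which gives the claim. ∎

## 8. Scope

The dimension $d$ is known throughout. The estimators of Theorem 1 use the parameters of the class, and adaptation is proved only for fixed $d$. The upper bound in Theorem 1(b) is informative only when $\epsilon$ is below a constant. By Theorem 1(a), this includes every regime in which uniformly consistent estimation is possible.
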